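\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\def\Z{{\cal Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\q}{\mathrm{q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\title{\large{\bf On the eigenvalues of a 5-body central configuration: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} At a planar noncollinear central configuration of 5 bodies with multiplier $\lambda$, the Brehm-Wintner-Conley matrix has the evident eigenvalues $0$, $\lambda$, $\lambda$. Albouy and Sun proved that its two remaining eigenvalues exceed $\lambda$, by treating each shape of the convex hull separately. We give a short proof which ignores the shape and assumes no earlier result on central configurations. A failure of the theorem would single out two bodies, and the classical formula for a weighted sum of squared distances then yields a contradiction.

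\bigskip

\section{Introduction}

{\bf The Brehm-Wintner-Conley matrix.} Consider $n$ bodies with masses $m_i>0$ at distinct positions $\q_i=(x_i,y_i)\in\R^2$. Put $M=\sum m_i$, $r_{ij}=\|\q_i-\q_j\|$ and $S_{ij}=r_{ij}^{-3}$. The Brehm-Wintner-Conley (BWC) matrix $\Z$ acts on a row vector $V=(v_1,\dots,v_n)$ by
$$(V\Z)_j=\sum_{i\neq j}m_iS_{ij}(v_j-v_i).$$
With
$$U=(1,\dots,1),\quad X=(x_1,\dots,x_n),\quad Y=(y_1,\dots,y_n),$$
Newton's equations read $\ddot X=-X\Z$, $\ddot Y=-Y\Z$. For the mass inner product $\langle V,W\rangle=\sum m_iv_iw_i$ we have
$$\langle V\Z,W\rangle=\sum_{i<j}m_im_jS_{ij}(v_i-v_j)(w_i-w_j).$$
Hence $\Z$ is self-adjoint, $0$ is a simple eigenvalue with eigenvector $U$, and all the other eigenvalues are positive.

\bigskip

{\bf Central configurations.} The configuration is central, with multiplier $\lambda$, when
$$X\Z=\lambda X,\qquad Y\Z=\lambda Y.$$
We only consider bodies which do not all lie on a line. Then $U$, $X$, $Y$ are independent, so $\lambda>0$, and $X$ and $Y$ are orthogonal to $U$.

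\bigskip

{\bf Results.} The comparison of the remaining eigenvalues with $\lambda$ begins with Conley, who showed that they exceed $\lambda$ in the collinear case (see \cite{Pac}). In the plane, Moeckel \cite{Moe} showed that at least one of them exceeds $\lambda$ if $n\geq 4$, and that another may be smaller than $\lambda$ if $n$ is large. For $n=5$, Albouy and Fernandes \cite{AF} excluded equality with $\lambda$. Albouy and Sun \cite{AS} then obtained the complete answer, of which we give a new proof.

\begin{thm}[Albouy and Sun]\label{mthm}
For every planar noncollinear central configuration of 5 bodies with positive masses, the eigenvalue $0$ of $\Z$ is simple, the eigenvalue $\lambda>0$ is double, and the two remaining eigenvalues are strictly greater than $\lambda$.
\end{thm}

Write the two remaining eigenvalues as $\lambda+\nu_1$ and $\lambda+\nu_2$. The proof in \cite{AS} takes $\nu_1+\nu_2>0$ from \cite{Moe}, and relates $\nu_1\nu_2$ to the determinants studied by Williams \cite{Wil}. When the convex hull is a pentagon, the signs of these determinants come from a theorem of Chen and Hsiao \cite{CH}. The quadrilateral and the triangle each require their own series of geometric inequalities. Dias \cite{Dia} has since observed that a theorem of Connelly \cite{Con} on tensegrities covers the strictly convex configurations, under a hypothesis on the lengths of the sides and of the diagonals.

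None of these results is used below. We do borrow three ideas. The decomposition (\ref{EQsigma}) is the one used in \cite{AS}. Playing the signs of barycentric coordinates against inequalities between distances is the strategy of \cite{AF}. Lemma \ref{lem} adapts an argument which Albouy, Fu and S.~Sun \cite[\S 4]{AFS} gave for $n$ bodies in dimension $n-2$. The new step is the factorization (\ref{EQab}), together with the choice (\ref{EQext}) of two extremal bodies.

\bigskip

\section{Shifted BWC matrix and increasing matrices}

From now on the masses and the central configuration of Theorem \ref{mthm} are fixed. The orthogonal complement of $U$, $X$, $Y$ is the plane
$$\Pi=\Bigl\{V\in\R^5:\ \sum_k m_kv_k=0,\quad \sum_k m_kv_k\q_k=0\Bigr\}.$$
It has an orthonormal basis $(\Phi,\Psi)$ of eigenvectors of $\Z$, with eigenvalues $\lambda+\nu_1$ and $\lambda+\nu_2$. The identity
$$V\Z-\lambda V+\frac{\lambda}{M}\langle V,U\rangle U=\nu_1\langle V,\Phi\rangle\Phi+\nu_2\langle V,\Psi\rangle\Psi$$
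holds for $V=U,X,Y,\Phi,\Psi$, hence for all $V$. Its left-hand side defines the shifted BWC matrix. For all $i$ and $j$, set
\begin{equation}\label{EQsigma}
\sigma_{ij}=\nu_1\Phi_i\Phi_j+\nu_2\Psi_i\Psi_j.
\end{equation}
Take for $V$ the $i$-th vector of the standard basis. The $j$-th coordinate of the identity, divided by $m_i$, gives
\begin{equation}\label{EQr}
\sigma_{ij}=\frac{1}{r_0^3}-\frac{1}{r_{ij}^3}\quad\hbox{for }i\neq j,\qquad\hbox{where }r_0=(M/\lambda)^{1/3}.
\end{equation}

\bigskip

{\bf Increasing matrices.} Let $\sigma$ be any real symmetric $5\times5$ matrix whose rows $\sigma_1,\dots,\sigma_5$ belong to $\Pi$. We call it {\it increasing} if, for all distinct $i$, $j$, $k$,
\begin{equation}\label{EQinc}
r_{ik}>r_0\Rightarrow\sigma_{ik}>0,\qquad
r_{ik}<r_0\Rightarrow\sigma_{ik}<0,\qquad
r_{ik}>r_{jk}\Rightarrow\sigma_{ik}>\sigma_{jk}.
\end{equation}
By (\ref{EQr}), the matrix (\ref{EQsigma}) is increasing, and this is all we retain from (\ref{EQr}). As the configuration is fixed, (\ref{EQinc}) is a finite list of strict inequalities on the entries of $\sigma$. It therefore survives a small change of $\sigma$.

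\bigskip

\section{Three inequalities for a sum of squared distances}

For $V\in\Pi$, consider the number
\begin{equation}\label{EQT}
T(V)=\sum_k m_kv_k\bigl(\|\q_k-\q\|^2-c\bigr).
\end{equation}
Expanding the square shows that it depends neither on the point $\q\in\R^2$ nor on the constant $c\in\R$. Thus $T$ is a linear form on $\Pi$, which we may compute from any point we like.

\begin{lem}\label{lem}
Let $\sigma$ be an increasing matrix, let $V\in\Pi$ and let $i\neq j$.
\begin{enumerate}
\item[(a)] If $v_k\sigma_{ik}\geq0$ for all $k\neq i$, then $T(V)+r_0^2m_iv_i\geq0$.
\item[(b)] If $v_k(\sigma_{ik}-\sigma_{jk})\geq0$ for all $k\neq i,j$, then $m_iv_i\geq m_jv_j$.
\item[(c)] If $V\neq0$ and $T(V)\geq0$, then $V$ has at least two positive coordinates.
\end{enumerate}
\end{lem}

\begin{proof}
(a) With $\q=\q_i$ and $c=r_0^2$, formula (\ref{EQT}) becomes
$$T(V)+r_0^2m_iv_i=\sum_{k\neq i}m_kv_k(r_{ik}^2-r_0^2).$$
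By (\ref{EQinc}), the factor $r_{ik}^2-r_0^2$ is zero or has the strict sign of $\sigma_{ik}$. So every term is nonnegative.

(b) Equating the values of (\ref{EQT}) at $\q=\q_i$ and at $\q=\q_j$, with $c=0$, we get
$$(m_iv_i-m_jv_j)\,r_{ij}^2=\sum_{k\neq i,j}m_kv_k(r_{ik}^2-r_{jk}^2).$$
Again every term is nonnegative by (\ref{EQinc}).

(c) Since $\sum m_kv_k=0$, the vector $V$ has a positive coordinate $v_i$ and a negative one. If $v_i$ were the only positive one, we would have $T(V)=\sum_{k\neq i}m_kv_kr_{ik}^2<0$.
\end{proof}

Part (a) always applies to $V=\sigma_i$, and part (b) to $V=\sigma_i-\sigma_j$. For the matrix (\ref{EQsigma}), the latter case is an inequality of Albouy \cite{Alb} (see \cite[Proposition 4.1]{AF}).

\bigskip

\section{Proof of the inequality on the eigenvalues}

Theorem \ref{mthm} amounts to $\nu_1>0$ and $\nu_2>0$. We first reduce it to the following statement.

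\begin{prop}\label{prop}
If $A=(a_1,\dots,a_5)$ and $B=(b_1,\dots,b_5)$ form a basis of $\Pi$, then the matrix
\begin{equation}\label{EQab}
\sigma_{ij}=a_ib_j+a_jb_i
\end{equation}
is not increasing.
\end{prop}

\begin{proof}[Proof of Theorem \ref{mthm}]
Suppose for instance that $\nu_2\leq0$. If $\nu_2=0$, replace it in (\ref{EQsigma}) by a negative number so small that $\sigma$ remains increasing. In either case we have an increasing matrix of the form (\ref{EQsigma}) with $\nu_2<0$.

Lemma \ref{lem}(a) gives $T(\sigma_i)+r_0^2m_i\sigma_{ii}\geq0$. Multiply by $m_i$ and sum over $i$. Since $\sum m_i\sigma_i=0$, we obtain a variant of Moeckel's trace inequality:
$$0\leq\sum_i m_i^2\sigma_{ii}=\nu_1\sum_i m_i^2\Phi_i^2+\nu_2\sum_i m_i^2\Psi_i^2.$$
Hence $\nu_1>0$. But then $\sigma$ has the form (\ref{EQab}) for the basis
$$A=\sqrt{\nu_1/2}\;\Phi+\sqrt{-\nu_2/2}\;\Psi,\qquad B=\sqrt{\nu_1/2}\;\Phi-\sqrt{-\nu_2/2}\;\Psi,$$
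which contradicts Proposition \ref{prop}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Suppose that $\sigma$ is increasing. Its rows are $\sigma_k=b_kA+a_kB$.

\medskip

{\bf Two extremal bodies.} To each body with $(a_k,b_k)\neq(0,0)$ attach the ratio $|a_k|/|b_k|\in[0,+\infty]$. Number the bodies so that this ratio is smallest for body 1 and largest for body 2. Then
\begin{equation}\label{EQext}
|a_1b_k|\leq|b_1a_k|\quad\hbox{and}\quad|b_2a_k|\leq|a_2b_k|\qquad\hbox{for }k=1,\dots,5.
\end{equation}
We may also require that $D=b_1a_2-a_1b_2$ be nonzero. This is automatic unless all the ratios are equal. If they are, we take as bodies 1 and 2 any pair with $D\neq0$, which exists because $A$ and $B$ are independent.

Changing one sign in each of the rows $\sigma_1$ and $\sigma_2$, we define two vectors of $\Pi$:
$$P=b_1A-a_1B=(0,D,p_3,p_4,p_5),\qquad P'=a_2B-b_2A=(D,0,p'_3,p'_4,p'_5).$$
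By (\ref{EQext}), for every $k$,
\begin{equation}\label{EQsign}
p_k\sigma_{1k}=b_1^2a_k^2-a_1^2b_k^2\geq0,\qquad p'_k\sigma_{2k}=a_2^2b_k^2-b_2^2a_k^2\geq0.
\end{equation}
We show that $D$ can have neither sign.

\medskip

{\bf Case $D>0$.} Lemma \ref{lem}(b) with $V=\sigma_1-\sigma_2$ gives
$$m_1(\sigma_{11}-\sigma_{12})+m_2(\sigma_{22}-\sigma_{12})\geq0.$$
The two differences are not both zero, since $\sigma_{12}^2-\sigma_{11}\sigma_{22}=D^2$. So one of them is positive. Exchanging body 1 with body 2 and $A$ with $B$ preserves (\ref{EQext}) and $D$, so we may assume $\sigma_{11}>\sigma_{12}$. Moreover $\sigma_{12}\geq0$, by (\ref{EQsign}) and $p_2=D$. Comparing the coefficients of $A$ and of $B$, we check that
$$\sigma_{11}(\sigma_1-\sigma_2)=(\sigma_{11}-\sigma_{12})\,\sigma_1+DP.$$
The three scalar factors are positive. Multiplying the $k$-th coordinate by $p_k$ and using (\ref{EQsign}), we find $p_k(\sigma_{1k}-\sigma_{2k})\geq0$ for every $k$. Lemma \ref{lem}(b) with $V=P$ now gives $0\geq m_2D$, a contradiction.

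\medskip

{\bf Case $D<0$.} Since $p_1=p'_2=0$, inequalities (\ref{EQsign}) and Lemma \ref{lem}(a) give $T(P)\geq0$ and $T(P')\geq0$. By Lemma \ref{lem}(c), each of $P$ and $P'$ has at least two positive coordinates, necessarily among the last three. So there is an index $k$ with $p_k>0$ and $p'_k>0$. For this index, $\sigma_{1k}\geq0$ and $\sigma_{2k}\geq0$ by (\ref{EQsign}). Comparing again the coefficients of $A$ and of $B$, we check that
$$(-D)\,\sigma_k+\sigma_{2k}P+\sigma_{1k}P'=0.$$
Apply to this relation the linear form $V\mapsto T(V)+r_0^2m_kv_k$. It is nonnegative at $\sigma_k$ by Lemma \ref{lem}(a), and positive at $P$ and at $P'$. This forces $\sigma_{1k}=\sigma_{2k}=0$, and the relation reduces to $\sigma_k=0$. Then $a_k=b_k=0$, which contradicts $p_k>0$.
\end{proof}

\end{document}
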